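# Coordinatizing lcm-lattices by cancellation and telescoping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mapes described all monomial ideals with a given lcm-lattice in terms of labelings of that lattice. We give a short proof of her theorem in which each direction rests on one identity. A cancellation shows that an admissible labeling produces the right lattice. A telescoping product of greatest common divisors shows that every ideal arises in this way. Neither argument examines an individual variable or exponent. Uniqueness of the labeling and Mapes's theorem on deformations of exponents follow in a few lines.

## 1. The theorem and earlier work

The *lcm-lattice* $\operatorname{LCM}(M)$ of a proper monomial ideal $M$ consists of the least common multiples of all subsets of its minimal generators, ordered by divisibility [GPW]. Its least element is $1=\operatorname{lcm}\emptyset$, and its atoms are the minimal generators. It is *atomic*: every element is a join of atoms.

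Let $P$ be a finite lattice with least element $\hat0$ and greatest element $\hat1$. An element $p\ne\hat1$ is *meet-irreducible* if it is not the meet of two strictly larger elements. Equivalently, the set $\{t:t>p\}$ has a least element.

A *labeling* of $P$ assigns a monomial $m_p$, possibly $1$, to each $p\neq\hat1$. It defines the monomials

$$
f(b)=\prod_{p\,\not\ge\, b}m_p\qquad(b\in P)
$$

and the ideal $M_{P,m}=(f(a): a\text{ an atom of }P)$. A label on $\hat1$ would occur in none of these products, so we omit it. We call the labeling *admissible* if:

- **(C1)** $m_p\ne1$ whenever $p$ is meet-irreducible;
- **(C2)** $m_p$ and $m_q$ are coprime whenever $p$ and $q$ are incomparable.

The following is the characterization of coordinatizations in [M]. It combines Theorem 3.1, Lemmas 3.2–3.3 and Proposition 3.4 of the arXiv version, whose numbering we use. In the journal version, the theorem and proposition are numbered 3.2 and 3.6.

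**Theorem 1 (Mapes).**

**(A)** *If $m$ is an admissible labeling of a finite atomic lattice $P$, then $f$ is an isomorphism from $P$ onto $\operatorname{LCM}(M_{P,m})$.*

**(B)** *Let $M$ be a proper monomial ideal and $L=\operatorname{LCM}(M)$. Then the labeling*

$$
d_p=\frac{\gcd\{t\in L:t>p\}}{p}\qquad(p\in L,\ p\ne\hat1) \tag{1}
$$

*is admissible, and $M_{L,d}=M$.*

### Earlier proofs

Phan [P, Theorem 2.1] proved (A) for the labeling that gives each meet-irreducible its own variable. He also treated the labelings obtained by identifying these variables along chains [P, Proposition 4.1]. Mapes proved the general statement.

Ichim, Katthän and Moyano-Fernández [IKM, Theorem 3.4] extended the theorem to arbitrary finite lattices and showed that the labeling is unique. They give a new proof of (A), but rely on Mapes's argument for (B). He and Wang [HW, Theorem 2.1] also prove uniqueness. Both they and Mapes and Piechnik [MP] take Theorem 1 as an input and study labelings that need not be admissible.

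### What is new

The contribution of this note is the proof. The arguments in [M] and [IKM] fix a variable, find the chain of elements whose labels contain it, and follow its exponent along that chain. We remove this analysis from both directions.

- In (A), the single identity (2) below gives both preservation of joins and injectivity.
- In (B), the single identity (3) replaces two separate divisibility arguments on exponents. This is the main simplification. To my knowledge, Mapes's argument was the only proof of (B) in the literature.

Section 5 compares the proofs step by step.

Two of the ideas have counterparts for *strong divisibility sequences*, those with $\gcd(a_i,a_j)=a_{\gcd(i,j)}$. First, a sequence $a_n=\prod_{e\mid n}b_e$ has this property exactly when the $b_e$ with incomparable indices are coprime [DB, BFLS]. Our treatment of joins is the order dual of the cancellation behind that criterion. Second, Nowicki [N], following observations of Ordowski, expresses the $b_n$ as ratios of running lcm's. He uses the previously known existence of the factorization, whereas our running gcd's establish existence directly. The maximal-element argument in Lemma 2 is standard in lattice theory. No result from any of these papers is assumed below.

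## 2. Proof of Theorem 1

We use only the following rules of arithmetic for monomials.

- **(R1)** A common multiple $w$ of $u$ and $v$ equals $\operatorname{lcm}(u,v)$ if and only if $w/u$ and $w/v$ are coprime.
- **(R2)** Two products are coprime if each factor of one is coprime to each factor of the other.
- **(R3)** $\gcd(u,v)\operatorname{lcm}(u,v)=uv$, and lcm distributes over gcd.

**Lemma 2.** *For an admissible labeling of any finite lattice,*

$$
f(a\vee b)=\operatorname{lcm}(f(a),f(b)),
$$

*and $f(b)\mid f(a)$ if and only if $b\le a$.*

*Proof.* We have $p\ge a\vee b$ exactly when $p\ge a$ and $p\ge b$. Cancelling common factors therefore gives

$$
\frac{f(a\vee b)}{f(a)}=\prod_{p\ge a,\ p\not\ge b}m_p. \tag{2}
$$

An element above $a$ but not above $b$ is incomparable with any element above $b$ but not above $a$. By (C2) and (R2), the monomials $f(a\vee b)/f(a)$ and $f(a\vee b)/f(b)$ are coprime. Now (R1) gives the first assertion.

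It follows that $f(b)\mid f(a)$ if and only if the product in (2) equals $1$. If $b\le a$, that product is empty. If $b\not\le a$, its index set contains $a$, and so has a maximal element $p$. By maximality, every $t>p$ satisfies $t\ge b$. Hence $p\vee b$ is the least element strictly above $p$, and $p$ is meet-irreducible. By (C1), the product is not $1$. ∎

**Lemma 3.** *Let $L$ be a finite set of monomials that contains $1$ and is closed under lcm, regarded as a lattice under divisibility. Then the labeling (1) is admissible, and*

$$
\prod_{p\,\not\ge\, b}d_p=b\qquad\text{for all } b\in L.
$$

*Proof.* Each $d_p$ is a monomial, since $p$ divides every $t>p$. If there is a least $t>p$, then $d_p=t/p\ne1$. This proves (C1). If $p$ and $q$ are incomparable, then $r=\operatorname{lcm}(p,q)$ is strictly above both. So $d_p\mid r/p$ and $d_q\mid r/q$, and (R1) gives (C2).

Fix $b$. List $L$ as $p_1,\dots,p_N$, first the non-multiples of $b$ and then the multiples of $b$, each group in order of increasing degree. Every element then precedes its proper multiples. The list begins with $p_1=1$, and the second group begins with $p_k=b$ for some $k$. Put

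$$
g_i=\gcd(p_i,p_{i+1},\dots,p_N),\qquad\text{so that}\qquad g_1=1,\quad g_k=b.
$$

For $i<N$, the monomials $\operatorname{lcm}(p_i,p_j)$ with $j>i$ are exactly the elements $t>p_i$ of $L$. Indeed, no later term divides $p_i$, and every $t>p_i$ is itself a later term. By (R3),

$$
\frac{g_{i+1}}{g_i}
=\frac{g_{i+1}}{\gcd(p_i,g_{i+1})}
=\frac{\operatorname{lcm}(p_i,g_{i+1})}{p_i}
=\frac{\gcd_{j>i}\operatorname{lcm}(p_i,p_j)}{p_i}
=d_{p_i}. \tag{3}
$$

Multiplying over $i<k$ gives $\prod_{p\not\ge b}d_p=g_k/g_1=b$. ∎

*Proof of Theorem 1.* (A) By Lemma 2, $f$ is an order isomorphism onto its image. In particular, none of the monomials $f(a)$, for $a$ an atom, divides another. They are therefore the minimal generators of $M_{P,m}$. The elements of $P$ are the joins of sets of atoms, $f$ turns joins into lcm's, and $f(\hat0)=1$. Hence the image of $f$ is $\operatorname{LCM}(M_{P,m})$. An order isomorphism between lattices is a lattice isomorphism.

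(B) Apply Lemma 3 to $L=\operatorname{LCM}(M)$. The labeling $d$ is admissible and its map $f$ is the identity. So $M_{L,d}$ is generated by the atoms of $L$, which are the minimal generators of $M$. ∎

**Example.** Let $M=(x^2,xy,y^2)$ and $b=x^2$. List the lcm-lattice as

$$
1,\ xy,\ y^2,\ xy^2;\qquad x^2,\ x^2y,\ x^2y^2.
$$

Then $g_1,\dots,g_5$ are $1,1,1,x,x^2$. Their successive ratios $1,1,x,x$ are the labels (1) of the four non-multiples of $b$, and the product of these labels is $b$.

## 3. Necessity and uniqueness

Neither lemma assumes that the lattice is atomic. The refinements in [IKM] and [HW] therefore need only one more observation: $f$ determines the labeling.

**Corollary 4.** *A labeling $m$ of a finite lattice $P$ is admissible if and only if $f$ is injective and turns joins into lcm's. In that case $m_p=d_{f(p)}$ for all $p\ne\hat1$, where $d$ is the labeling (1) of $L=f(P)$.*

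*Proof.* An admissible labeling has these properties by Lemma 2. Conversely, suppose that $f$ has them. Then $L=f(P)$ contains $1$ and is closed under lcm. The map $f:P\to L$ is a join-preserving bijection, hence an isomorphism. By Lemma 3, the labeling $m'_p=d_{f(p)}$ is admissible and defines the same map $f$.

Identity (2) holds for every labeling. With $b=\hat1$, it reads

$$
\frac{f(\hat1)}{f(a)}=\prod_{a\le p<\hat1}m_p .
$$

This determines $m_a$ from $f$ and the labels strictly above $a$. By downward induction, $m=m'$. ∎

Thus isomorphism classes of admissibly labeled finite lattices correspond bijectively to finite lcm-closed sets of monomials containing $1$.

Corollary 4 concerns the specific map $f$. As noted in [MP], an inadmissible labeling can still give an ideal whose lcm-lattice is isomorphic to $P$. For example, label the two atoms of the four-element Boolean lattice by $xz$ and $yz$. By Theorem 1(B), such labelings produce no additional ideals.

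## 4. Deformations of exponents

We also give a short proof of Mapes's deformation theorem.

Let $\mathcal L(n)$ be the set of finite atomic lattices with atoms numbered $1,\dots,n$. Since $\mathcal L(1)$ has only one element, assume $n\ge2$. Identify each lattice element with the set of atoms below it. A member of $\mathcal L(n)$ then becomes a family of subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion.

Write $Q\le P$ if there is a join-preserving map $\psi:P\to Q$ that fixes each atom $\{i\}$. In that case $Q\subseteq P$. To see this, take a nonempty $S\in Q$, and let $T\supseteq S$ be the join in $P$ of the atoms in $S$. Then $\psi(T)=S$. Each $j\in T$ satisfies $\{j\}=\psi(\{j\})\subseteq\psi(T)=S$, so $S=T\in P$.

A *deformation of exponents*, as defined in [M], changes the exponents of the minimal generators subject to two conditions. Zero exponents stay zero, and strict inequalities between exponents of the same variable are preserved. Mapes proved that every relation $Q\le P$ is realized by a deformation, and that one ideal for $Q$ can serve for all $P\ge Q$ [M, Theorem 4.2 and Corollary 4.4]. Both statements follow from the explicit family below. A condition in square brackets stands for $1$ if it holds and $0$ otherwise.

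**Corollary 5.** *Take a variable $x_S$ for each nonempty proper subset $S$ of $\{1,\dots,n\}$. For $P\in\mathcal L(n)$, let $M_P=(u_1^P,\dots,u_n^P)$, where*

$$
u_i^P=\prod_S x_S^{\,[\,i\ne\min S\,]\;+\;[\,S\in P\text{ and }i\notin S\,]}.
$$

*Then $\operatorname{LCM}(M_P)\cong P$, with $u_i^P$ corresponding to the atom $\{i\}$. Whenever $Q\le P$, the ideal $M_P$ is a deformation of $M_Q$.*

*Proof.* Label $P$ as follows. For each $S$, put one factor $x_S$ on the atom $\{\min S\}$, and put another on $S$ if $S\in P$. These two positions are comparable, so (C2) holds. Every element other than $\hat0$ and $\hat1$ receives a factor, and $\hat0$ is not meet-irreducible because $n\geq2$. So (C1) holds. Since $f(\{i\})=u_i^P$, Theorem 1(A) gives the first assertion.

In passing from $M_Q$ to $M_P$, the exponents of $x_S$ change only when $S\in P\setminus Q$. For such $S$, the exponent in the generator numbered $\min S$ stays $0$. In every other generator it starts at $1$ and ends at $1$ or $2$. This preserves zeros and strict inequalities. ∎

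The construction in [M] uses one variable for each maximal chain, which means $n!$ variables for its Corollary 4.4. The family above uses $2^n-2$ variables, with all exponents at most $2$.

## 5. Comparison with the earlier proofs

| Step | Earlier argument | This note |
|---|---|---|
| Joins become lcm's | For each variable, locate the relevant element of its chain and compare exponents [M, IKM]. | The quotient (2) is coprime to the one with $a$ and $b$ exchanged. |
| Injectivity | Write elements as meets of meet-irreducibles [M, IKM], and recover these from positions in the chains [IKM]. | The same product (2) has a nontrivial factor. |
| The labeling (1) satisfies (C2) | Split the variables into three classes and bound exponents in each [M]. | The two labels divide the coprime monomials $r/p$ and $r/q$. |
| The labeling (1) recovers the ideal | Prove one divisibility by summing exponents along chains. Prove the other by constructing an element for each power of each variable and accounting for repetitions [M]. | The ratios (3) telescope. |
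| Uniqueness | Recompute (1) from the labeling, by a case analysis for each variable [IKM, HW]. | Set $b=\hat1$ in (2). |

Phan's proof of his squarefree case of (A) is already very short, because there an lcm is simply a union of sets of variables. The argument above proves (A) for all admissible labelings at about the same length, and proves (B) just as briefly.
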